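# Sharp almost orthogonality and sharp cartoon approximation for parabolic molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohs and Kutyniok proved that parabolic molecules of sufficiently high order are almost orthogonal. We determine exactly which orders suffice, endpoints included, in every dimension and for every anisotropy $0<\alpha<1$. As an application, we determine the worst-case squared $\ell^2$ tail of the coefficients of cartoon images. It is of exact order $N^{-2}(\log N)^2$ in every separated frame of parabolic molecules of order at least $(4,4,4,0)$.

## 1. Introduction

### 1.1 Definitions

Fix $d\ge2$ and $0<\alpha<1$, and put
$$n=d-1,\qquad \beta=1-\alpha,\qquad \kappa=\tfrac12(1+\alpha n),\qquad D_s=\operatorname{diag}(s,s^\alpha,\dots,s^\alpha).$$
Write $\eta=(\eta_1,\eta')\in\mathbb R\times\mathbb R^n$ and $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. The coordinate vectors are $\mathbf e_i$, and $P_e$ is the orthogonal projection onto $e^\perp$.

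Let $L\in\mathbb N_0$ and $M,N_1,N_2\ge0$. Following [GK, GKKS, FS], a *molecule of order $(L,M,N_1,N_2)$ at* $(s,e,x_0)\in[1,\infty)\times S^{d-1}\times\mathbb R^d$ is an $L^2$ function $u(x)=s^\kappa g(D_sO(x-x_0))$, where $O$ is orthogonal, $Oe=\mathbf e_1$, and
$$|\partial^\gamma\hat g(\eta)|\lesssim\min\big(1,s^{-1}+|\eta_1|+s^{-\beta}|\eta'|\big)^M\langle\eta\rangle^{-N_1}\langle\eta'\rangle^{-N_2},\qquad|\gamma|\le L.\tag{1}$$
We call $\hat g$ the generator. The constant in (1) is uniform over the molecules considered. *Parabolic molecules* are the case $d=2$, $\alpha=\frac12$.

For parameters $(s,e,x_0)$ and $(t,e',y_0)$, put $s_0=\min(s,t)$, $z=x_0-y_0$ and $\theta=|P_{e'}e|$. Thus $\theta$ is the sine of the angle between the two directions. Define
$$q=\frac{\max(s,t)}{s_0},\qquad\Theta=1+s_0^\beta\theta,\qquad X=1+s_0^\alpha|z|+\frac{s_0|e\cdot z|}{\Theta}.$$
Replacing $e$ by $e'$ changes $X$ by a bounded factor. Up to constants, the index distance of [GK, FS] is
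$$\omega=q\big(1+s_0^{2\beta}\theta^2+s_0^{2\alpha}|z|^2+s_0|e\cdot z|\big),$$
and that of [GKKS] is $\omega^*=q(\Theta^2+X^2)\gtrsim\omega$.

### 1.2 Almost orthogonality

The main theorem of Grohs and Kutyniok [GK, Thm. 2.9] gives sufficient conditions for $|\langle u,v\rangle|\lesssim\omega^{-N}$ in the parabolic case. The best conditions I know of are those of Grohs, Keiper, Kutyniok and Schäfer [GKKS, Thm. 4.2] for $d=2$, and of Flinth and Schäfer [FS, Thm. 2.5] for general $d$. They require $N\in\mathbb N$, $N_1>d/2$ and
$$L\ge2N,\qquad M>3N-d+\kappa,\qquad N_1\ge N+\kappa,\qquad N_2\ge2N+d-2.$$
We replace these by necessary and sufficient conditions, and strengthen the conclusion to a product estimate.

**Theorem 1.** *(a) Let $d-1<B\le2A$ and $C>0$. The estimate*
$$|\langle u,v\rangle|\lesssim q^{-A}\Theta^{-B}X^{-C}\tag{2}$$
*holds for all pairs of molecules of order $(L,M,N_1,N_2)$ if and only if all of the following hold:*

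- (i) $L\ge C$;
- (ii) $M\ge A+\alpha B-\kappa$;
- (iii) $N_1+N_2\ge B$;
- (iv) $N_1+\alpha\min(N_2,d-1)\ge A+\kappa$, *with strict inequality if $N_2=d-1$.*

*(b) Let $N>(d-1)/2$ be real. The estimate $|\langle u,v\rangle|\lesssim\omega^{-N}$ holds for all such pairs if and only if (i)–(iv) hold with $(A,B,C)=(N,2N,2N)$. The same is true for $\omega^*$.*

For parabolic molecules and $N>5/4$, the conditions in (b) reduce to the last row below.

| | localization | moments | smoothness |
|---|---|---|---|
| [GK], sufficient | $L\ge2N$ | $M>4N-\frac54$ | $N_1\ge2N+\frac34,\ N_2\ge2N$ |
| [GKKS, FS], sufficient | $L\ge2N$ | $M>3N-\frac54$ | $N_1\ge N+\frac34,\ N_2\ge2N$ |
| Theorem 1, necessary and sufficient | $L\ge2N$ | $M\ge2N-\frac34$ | $N_1\ge N+\frac14,\ N_1+N_2\ge2N$ |

We do not treat $\alpha\in\{0,1\}$ or $N\le(d-1)/2$.

### 1.3 Cartoon approximation

Let $d=2$ and $\alpha=\frac12$. A family of molecules $u_\lambda$ at $(s_\lambda,e_\lambda,x_\lambda)$ is *separated* if, uniformly in $(t,e,x)$, only boundedly many $\lambda$ satisfy
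$$t\le s_\lambda\le2t,\quad|P_ee_\lambda|\le t^{-1/2},\quad|x_\lambda-x|\le t^{-1/2},\quad|e\cdot(x_\lambda-x)|\le t^{-1}.$$
The curvelet and shearlet parametrizations are separated.

Let $H=1_{(0,\infty)}$. Let $\mathcal E_R$ consist of the sums of at most $R$ functions that, each after a rigid motion, have the form $a(x)H(x_1-E(x_2))$. Here $a$ and $E$ have $C^2$ norm at most $R$ and are supported within distance $R$ of the origin. By a partition of unity, every cartoon $f_0+f_11_\Omega$, with $f_i\in C_c^2$ and $\Omega$ bounded by a regular simple $C^2$ curve, lies in some $\mathcal E_R$.

Let $c_k^*(f)$ be the decreasing rearrangement of $(|\langle f,u_\lambda\rangle|)_\lambda$, and put
$$t_N(f)=\Big(\sum_{k>N}c_k^*(f)^2\Big)^{1/2}.$$
Given a dual frame, $f_N$ denotes the reconstruction from the $N$ largest coefficients.

Candès and Donoho [CD] proved $\|f-f_N\|_2^2\lesssim N^{-2}(\log N)^3$ for curvelets. Kutyniok and Lim [KL] obtained $N^{-2}(\log N)^2$ for a class of compactly supported shearlets. For general frames of molecules, [GK, Thm. 4.6] and [GKKS, Thm. 5.11] give $N^{-2+\varepsilon}$.

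**Theorem 2.** *Let $(u_\lambda)$ be a separated frame for $L^2(\mathbb R^2)$ of parabolic molecules with*
$$L\ge4,\qquad M>\tfrac{15}4,\qquad N_1+\tfrac12\min(N_2,1)>\tfrac{15}4.\tag{3}$$
*For every $R$ larger than an absolute constant,*
$$\sup_{f\in\mathcal E_R}t_N(f)^2\asymp N^{-2}(\log N)^2\qquad(N\ge2).$$
*Hence $\sup_{\mathcal E_R}\|f-f_N\|_2^2\lesssim N^{-2}(\log N)^2$ for every dual frame. This error bound is also sharp whenever the dual consists of molecules of the same order, in particular for tight frames.*

What is new here is the lower bound, and the validity of the upper bound for the whole class (3), which includes curvelets. The proof does not use [KL].

## 2. Proof of Theorem 1

Put $K=N_1+N_2$ and $\ell(r)=1+\int_1^rU^{n-1-N_2}\,dU$ for $r\ge1$. Condition (iv) is equivalent to
$$q^{1-N_1}\ell(q^\alpha)\lesssim q^{\kappa-A}\qquad(q\ge1).\tag{4}$$

### 2.1 A radial estimate

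Assume (i)–(iv). Lowering $M$ weakens (1), so we may take
$$M=A+\alpha B-\kappa=(A-\tfrac12)+\alpha(B-\tfrac n2)>0.$$
Then $2M+1>B$.

By (iv), $N_1\ge A+1-\kappa$ and $K\ge A+\kappa$. Hence $\nu_0=A+\kappa-n$ satisfies
$$\nu_0\le\min(N_1,K-n),\qquad\nu_0-(M+1-B)=\beta(B-n)>0,\qquad\nu_0+N_1\ge2A+1-n>1.$$
Fix $\nu<\nu_0$ such that
$$\varepsilon:=\nu-(M+1-B)>0,\qquad\nu+N_1>1.\tag{5}$$

Define
$$F_\rho(U)=\max(1,\rho,U)^{-N_1}\max(1,U)^{-N_2},\qquad h(\rho,r)=\int_0^rF_\rho(U)U^{n-1}dU,$$
and $h(\rho)=h(\rho,\infty)$. Since $K>n$, for $1\le r\le\infty$ we have
$$h(\rho,r)\asymp1\quad(\rho\le1),\qquad h(\rho,r)\asymp\rho^{-N_1}\ell(\min(\rho,r))\lesssim\rho^{-\nu}\quad(\rho\ge1).\tag{6}$$
In particular $F_\rho(0)\lesssim h(\rho)$. Finally set
$$w(\rho)=\min(1,\rho)^M\min(1,\rho/q)^M,$$
$$Z_0(\rho)=h(\rho,q^\alpha)h(\rho/q),\qquad Z_1(\rho)=(q^\alpha/\rho)^Bh(\rho).$$

**Lemma 3.** $\int_0^\infty w\,(Z_0+Z_1)\,d\rho\lesssim q^{\kappa-A}$.

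*Proof.* By (5), (6) and $2M+1>B$,
$$\int wZ_1\lesssim q^{\alpha B-M}\Big(\int_0^1\rho^{2M-B}d\rho+\int_1^\infty\rho^{M-B-\nu}d\rho\Big)\lesssim q^{\kappa-A}.$$
For $\rho\le q^\alpha$ we have $Z_0\lesssim Z_1$. For $\rho\ge q$, (4)–(6) give
$$\int_q^\infty wZ_0\lesssim\ell(q^\alpha)\int_q^\infty\rho^{-N_1}(\rho/q)^{-\nu}d\rho\lesssim q^{\kappa-A}.$$

On $[q^\alpha,q]$ we have $\rho wZ_0\asymp\varphi(\rho):=q^{-M}\ell(q^\alpha)\rho^{M+1-N_1}$. By (4), $\varphi(q)\lesssim q^{\kappa-A}$. By (6),
$$\varphi(q^\alpha)\lesssim q^{-M+\alpha(M+1-\nu)}=q^{\kappa-A-\alpha\varepsilon}.$$
Since $\log\varphi$ is affine in $\log\rho$, it follows that $\varphi(\rho)\lesssim q^{\kappa-A}(\rho/q)^{\alpha\varepsilon/\beta}$ on this interval. Integrate against $d\rho/\rho$. ∎

### 2.2 Sufficiency

Assume $s\le t$. At $\eta=D_s^{-1}O\xi$, the right side of (1) is comparable to
$$W_{s,e}(\xi)=\min(1,\langle\xi\rangle/s)^M\,F_{|\xi|/s}(|P_e\xi|/s^\alpha).$$
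We claim that
$$I:=(st)^{-\kappa}\int W_{s,e}W_{t,e'}\,d\xi\lesssim q^{-A}\Theta^{-B}.\tag{7}$$
The earlier proofs separate the radial and angular variables at this point, which costs vanishing moments. We keep them coupled.

The ball $|\xi|\le1$ contributes $\lesssim(st)^{-\kappa-M}\le q^{-A}s^{-2A}\lesssim q^{-A}\Theta^{-B}$. For the rest, put
$$\rho=|\xi|/s,\quad U=|P_e\xi|/s^\alpha,\quad V=|P_{e'}\xi|/s^\alpha,\quad G_\rho(V)=F_{\rho/q}(V/q^\alpha).$$
Let $\sigma_\rho$ be $s^{-\alpha n}$ times surface measure on $|\xi|=s\rho$. The region $|\xi|\ge1$ contributes
$$\lesssim q^{-\kappa}\int_0^\infty w(\rho)Z(\rho)\,d\rho,\qquad Z(\rho):=\int F_\rho(U)G_\rho(V)\,d\sigma_\rho.$$
We have $\sigma_\rho\{U\le r\}\lesssim r^n$. Therefore $\int\Phi(U)\,d\sigma_\rho\lesssim\int_0^\infty\Phi(r)r^{n-1}dr$ for nonincreasing $\Phi\ge0$, and likewise for $V$.

*Arbitrary angles.* The set $\{U\le q^\alpha\}$ contributes $\lesssim G_\rho(0)h(\rho,q^\alpha)\lesssim Z_0$ to $Z$. Its complement contributes at most a constant times
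$$F_\rho(q^\alpha)\,q^{\alpha n}h(\rho/q)\lesssim Z_0(\rho).\tag{8}$$
So $Z\lesssim Z_0$, and Lemma 3 proves (7) when $s^\beta\theta\le2$.

*Large angles.* Let $T=s^\beta\theta/2\ge1$. We show that $Z\lesssim T^{-B}(Z_0+Z_1)$. The sine of the angle between lines satisfies the triangle inequality, so $|\xi|\theta\le|P_e\xi|+|P_{e'}\xi|$. Hence $\max(U,V)\ge\rho T$.

On $\{V\ge\rho T\}$,
$$G_\rho(V)\le\min\big(1,q^\alpha/(\rho T)\big)^K\le\big(q^\alpha/(\rho T)\big)^B,$$
so this set contributes $\lesssim T^{-B}Z_1$. If $\rho T\le q^\alpha$, the same bound holds for the whole sphere, because $G_\rho\le1$.

It remains to treat $\{U\ge\rho T\}$ when $\rho T>q^\alpha$. This set contributes $\lesssim(\rho T)^{-K}q^{\alpha n}h(\rho/q)$.

- If $\rho\ge q^\alpha$, then $(\rho T)^{-K}=T^{-K}F_\rho(\rho)\le T^{-B}F_\rho(q^\alpha)$. By (8), the contribution is $\lesssim T^{-B}Z_0$.
- If $\rho<q^\alpha$, then $(\rho T)^{-K}=(q^\alpha/(\rho T))^KF_\rho(q^\alpha)$ and $Z_0\lesssim h(\rho)$. By (8), the contribution is $\lesssim T^{-B}Z_1$.

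Lemma 3 now gives (7).

*Spatial decay.* We integrate by parts, as in [CDe, GK]. Write
$$\langle u,v\rangle=(st)^{-\kappa}\int e^{-2\pi iz\cdot\xi}\,b(\xi)\,d\xi,\qquad b(\xi)=\hat g_u(D_s^{-1}O\xi)\,\overline{\hat g_v(D_t^{-1}O'\xi)}.$$
Let $y$ be either $se/\Theta$ or any vector of length $s^\alpha$. Then $|D_s^{-1}Oy|\le1$ and
$$|D_t^{-1}O'y|\le|y|/t+|P_{e'}y|/t^\alpha\le2.$$
So $|(y\cdot\nabla)^kb|\lesssim W_{s,e}W_{t,e'}$ for $k\le L$, and these derivatives are integrable by (7). It follows that $(1+|y\cdot z|)^L|\langle u,v\rangle|\lesssim I$. Maximizing over $y$ gives $|\langle u,v\rangle|\lesssim IX^{-L}$, which proves (2).

Sufficiency in (b) follows from $\omega\lesssim\omega^*\lesssim q\Theta^2X^2$.

### 2.3 Necessity

Fix $0\le\phi\in C_c^\infty$, supported in $|\eta-\mathbf e_1|\le\frac12$ and equal to $1$ on $|\eta-\mathbf e_1|\le\frac14$. Call a molecule with generator $\phi$ *standard*. It has every order. Also fix $\chi\in C_c^\infty(\{\eta'\ne0\})$ equal to $1$ on $\{|\eta_1|\le1,\ \frac12\le|\eta'|\le2\}$.

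**(i)** Let $u$ be standard at $(1,\mathbf e_1,0)$, and let $r\to\infty$. Then $v=r^{-L}u$ is a molecule at $(1,\mathbf e_1,r\mathbf e_2)$, with generator $r^{-L}e^{2\pi ir\eta_2}\phi(\eta)$. Here $q=\Theta=1$ and $\langle u,v\rangle\asymp X^{-L}$. So $L\ge C$.

For the next two examples let $u$ be standard at $(s,e,0)$, let $e'\perp e$, and let $s\to\infty$. On $\operatorname{supp}\hat u$ we have $|\xi\cdot e'|\le s$ and $s/2\le|P_{e'}\xi|\le2s$.

**(ii)** Take $t=s^{1/\alpha}$, and let $v$ be at $(t,e',0)$ with generator $t^{-\beta M}\chi$. This satisfies (1) because of the term $t^{-\beta}|\eta'|$. Here $q=t^\beta$, $\Theta\asymp q^\alpha$, $X=1$, and
$$\langle u,v\rangle\asymp(st)^{-\kappa}s^{2\kappa}t^{-\beta M}=q^{-\kappa-M}.$$
So $M+\kappa\ge A+\alpha B$.

**(iii)** Let $v$ be at $(s,e',0)$ with generator $s^{-\beta K}\chi(\eta_1,s^{-\beta}\eta')$. This satisfies (1) because $|\eta'|\asymp s^\beta$ on its support. Here $q=X=1$ and $\langle u,v\rangle\asymp s^{-\beta K}\asymp\Theta^{-K}$. So $K\ge B$.

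**(iv)** Let $v$ be standard at $(q,\mathbf e_1,0)$. Let $u$ be at $(1,\mathbf e_1,0)$ with
$$\hat u(\xi)=\langle\xi\rangle^{-N_1}\langle\xi'\rangle^{-N_2}\chi_0(\xi/q),$$
where $\chi_0\in C_c^\infty$ equals $1$ on $|\xi|\le2$. Then (1) holds uniformly in $q$, we have $\Theta=X=1$, and $\langle u,v\rangle\gtrsim q^{1-\kappa-N_1}\ell(q^\alpha)$. This forces (4).

In all four examples $\omega\asymp\omega^*\asymp q\Theta^2X^2$, so they also prove necessity in (b). ∎

## 3. Three summation lemmas

From now on $d=2$, $\alpha=\frac12$, and $(u_\lambda)$ is as in Theorem 2. We keep the notation $K$ and $W_{s,e}$. The other auxiliary letters of Section 2, including $n$, are reused.

By (3), Theorem 1(a) applies with $A=B=C=\sigma$ for some $\sigma\in(3,4)$. Fix $p\in(2/\sigma,2/3)$, so that $p>\frac12$, and put
$$\delta=1-\tfrac32p>0,\qquad[f]=\sum_\lambda|\langle f,u_\lambda\rangle|^p.$$
The functional $[\,\cdot\,]$ is subadditive over $L^2$-convergent series. Stechkin's inequality and the upper frame bound give
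$$t_N(f)\lesssim\|f-g\|_2+N^{1/2-1/p}[g]^{1/p}.\tag{9}$$

We use the band-limited Parseval frame of curvelets $(\gamma_\mu)$; see [CD], [GK, §3.1.1] and [GKKS, §2.1.2]. It is separated. Its generators are bounded in every $C^k$, are supported in a fixed ball, and at large scales vanish on a fixed strip $|\eta_1|\le c$. So curvelets are molecules of every order.

The squared curvelet windows form a partition of unity $\sum\chi_{i,e}=1$. Here $i\ge0$, and $e$ runs over a set of directions with spacing $\asymp2^{-i/2}$. The functions $\eta\mapsto\chi_{i,e}(2^i\eta_1e+2^{i/2}\eta_2e^\perp)$ have the same three properties as the generators.

**Lemma 4.** *For a separated family and $\tau>2$, we have $\sum_\lambda(q\Theta X)^{-\tau}\lesssim1$, uniformly in the second parameter $(s,e,x_0)$. Consequently $[v]\lesssim1$ for every molecule $v$ of the given order.*

*Proof.* Fix dyadic sizes of $q,\Theta,X$. Then $s_\lambda\asymp t$ for one of two values $t\lesssim qs_0$. The possible directions are covered by $O(\Theta q^{1/2})$ arcs of length $t^{-1/2}$.

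For an arc with centre $e'$, the possible displacements satisfy $|z|\lesssim Xs_0^{-1/2}$ and $|e'\cdot z|\lesssim X\Theta/s_0$. They are covered by $O(X^2\Theta q^{3/2})$ rectangles of size $t^{-1}\times t^{-1/2}$ with short side along $e'$. By separation there are $O((q\Theta X)^2)$ such indices. Now sum over the dyadic sizes. The last assertion follows from (2) and $\sigma p>2$. ∎

**Lemma 5.** *Let $j\ge0$. If $v$ is supported in a fixed ball and $\|\partial^\gamma v\|_\infty\lesssim2^{j|\gamma|}$ for $|\gamma|\le4$, then $[v]\lesssim2^{j(2-p)}$.*

*Proof.* Expanding in curvelets and using Lemma 4, we get $[v]\lesssim\sum_\mu|\langle v,\gamma_\mu\rangle|^p$. For $r\ge1$ there are $O(2^{2i}r^2)$ curvelets of scale $2^i$ with $|x_\mu|\le r$.

Those centred outside a large fixed ball have coefficients $O(2^{3i/4}(2^{i/2}|x_\mu|)^{-100})$ and contribute $O(1)$. The coefficients at scale $2^i$ have $\ell^2$ norm $\lesssim\min(1,2^{4(j-i)})$. By Hölder's inequality, the remaining curvelets contribute
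$$\lesssim\sum_i2^{i(2-p)}\min(1,2^{4p(j-i)})\lesssim2^{j(2-p)}.\qquad∎$$

Put $L'=L+20$. For integers $0\le j/2\le m\le j$, a *$(j,m)$-atom* is a function
$$v(x)=b\big(2^j(x_1-\tau x_2-c_1),\,2^m(x_2-c_2)\big),\qquad b=\partial_1b_1+2^{m-j}b_2,$$
where $|\tau|\lesssim1$, and $b_1,b_2$ are supported in a fixed ball and bounded in $C^{L'}$.

**Lemma 6.** *For any $O(2^m)$ such atoms $v_k$ and any scalars $c_k$,*
$$\Big[2^{j-2m}\sum_kc_kv_k\Big]\lesssim2^{\delta(2m-j/2)}\Big(2^{-m}\sum_k|c_k|^2\Big)^{p/2}.$$

*Proof.* By subadditivity and Hölder's inequality, it suffices to show that a single atom satisfies
$$[v]\lesssim2^{m-j/2-p(j/4+m)}.\tag{10}$$
We have $\hat v(\xi)=2^{-j-m}e^{-2\pi ix_0\cdot\xi}\hat b(S\xi)$ for some $x_0$, where
$$S\xi=(2^{-j}\xi_1,\,2^{-m}(\xi_2+\tau\xi_1)),\qquad2^{-j}|\xi|\lesssim|S\xi|\lesssim2^{-m}|\xi|.$$

Fix $(i,e)$, and put $T\eta=S(2^i\eta_1e+2^{i/2}\eta_2e^\perp)$ and $\zeta=1+2^i|Se|$. Then
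$$\zeta\gtrsim1+2^{i-j},\qquad2^{i/2}|Se^\perp|\lesssim2^{(i-j)/2}\lesssim\zeta^{1/2}.$$
Hence $\|T\|\lesssim\zeta$, and $\langle T\eta\rangle\asymp\zeta$ on the support of the window. The first row of $T$ is $O(2^{i-j})$. Also $\hat b(\Xi)=2\pi i\,\Xi_1\hat b_1(\Xi)+2^{m-j}\hat b_2(\Xi)$, and all derivatives of $\hat b_1,\hat b_2$ are $O(\langle\Xi\rangle^{-L'})$. So the inverse Fourier transform of $\chi_{i,e}\hat v$ is a molecule at $(2^i,e,x_0)$ multiplied by
$$2^{3i/4-j-m}\,2^{\max(i,m)-j}\,\zeta^{-20}.$$

The inequality $\zeta\le r$ forces $|e\cdot(\tau,1)|\le r2^{m-i}$ and $r\gtrsim\max(1,2^{i-j})\ge2^{i/2-m}$. It therefore holds for $O(\min(2^{i/2},r2^{m-i/2}))$ directions. Since $20p>10$, Lemma 4 gives
$$[v]\lesssim\sum_{i\ge0}2^{p(3i/4-j-m)}\,2^{p(\max(i,m)-j)}\min(2^{i/2},2^{m-i/2})\,2^{-9(i-j)_+}.$$
The terms increase geometrically for $i\le j$, since $7p/4>1/2$, and decrease geometrically afterwards. The term $i=j$ is the right side of (10). ∎

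## 4. The upper bound in Theorem 2

We prove that for $f\in\mathcal E_R$, $J\in\mathbb N$ and $n=2^{3J}$, there is a $g$ with
$$\|f-g\|_2\lesssim n^{-1},\qquad[g]\lesssim n^\delta J^{1-p/2}.\tag{11}$$
With $N=nJ$, (9) then gives $t_N(f)\lesssim n^{-1}$. Consecutive values of $nJ$ have bounded ratio, and $c_{2N}^*\le N^{-1/2}t_N$. Thus
$$t_N(f)\lesssim N^{-1}\log N,\qquad c_N^*(f)\lesssim N^{-3/2}\log(N+1).\tag{12}$$
The hypotheses on the frame are invariant under rigid motions. So in proving (11) we may assume $f=a(x)H(x_1-E(x_2))$.

### 4.1 Smoothing

Fix a real even $\phi\in C_c^\infty(\mathbb R)$ with $\hat\phi(\xi)=1+O(|\xi|^3)$. Put $\phi_m=2^m\phi(2^m\cdot)$ and
$$E_m=E*\phi_m,\qquad a_m=a*(\phi_m\otimes\phi_m),\qquad H_j=H*\phi_j.$$
Then $H_j-H_{j-1}=\psi(2^j\cdot)$, where $\psi(y)=\int_{y/2}^y\phi$ is odd and compactly supported. So $\psi=\Psi'$ with $\Psi\in C_c^\infty$. For $b\in\{a,E\}$,
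$$\|\partial^\gamma(b-b_m)\|_\infty\lesssim2^{m(|\gamma|-2)}\ \ (|\gamma|\le1),\qquad\|\partial^\gamma b_m\|_\infty\lesssim2^{m(|\gamma|-2)_+}\ \ (\text{all }\gamma).\tag{13}$$

For $m\ge1$ define
$$c_{m,k}=\max_{l\le L'}\ \sup_{|2^my-k|\le1}2^{m(2-l)}|(E_m-E_{m-1})^{(l)}(y)|,\qquad\epsilon_m^2=2^{-2m}+2^{-m}\sum_kc_{m,k}^2.$$
Then
$$\sum_m2^{4m}\|E-E_m\|_2^2\lesssim1,\qquad\sum_m\epsilon_m^2\lesssim1.\tag{14}$$
The first bound follows from Plancherel's theorem, $E''\in L^2$, and $\sum_m2^{4m}|1-\hat\phi(2^{-m}\xi)|^2\lesssim\xi^4$.

For the second, the Sobolev inequality on each interval gives
$$2^{-m}\sum_kc_{m,k}^2\lesssim\sum_{l\le L'+1}2^{2m(2-l)}\|(E_m-E_{m-1})^{(l)}\|_2^2.$$
The function $|\xi|^{2l-4}|\hat\phi(\xi)-\hat\phi(2\xi)|^2$ is $O(\xi^2)$ at zero and decays rapidly, so its dyadic dilates have bounded sum. Plancherel's theorem applies again.

### 4.2 The building blocks

Put
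$$U_{j,m}=a_m\,\psi(2^j(x_1-E_m)),\qquad V_j=a_jH_j(x_1-E_j).$$
Then $V_j-V_{j-1}=U_{j,j}+S_j+R_j$, where
$$S_j=(a_j-a_{j-1})H_{j-1}(x_1-E_j),$$
$$R_j=a_{j-1}\big(H_{j-1}(x_1-E_j)-H_{j-1}(x_1-E_{j-1})\big).$$
By (13) and Lemma 5,
$$[V_0]\lesssim1,\qquad[S_j]\lesssim2^{2\delta j},\qquad\|S_j\|_2\lesssim2^{-2j}.\tag{15}$$
We claim also that
$$[U_{j,\lceil j/2\rceil}]\lesssim2^{\delta j/2},\qquad[R_j]\lesssim2^{3\delta j/2},\tag{16}$$
$$[U_{j,m}-U_{j,m-1}]\lesssim2^{\delta(2m-j/2)}\epsilon_m^p\qquad(\lceil j/2\rceil<m\le j).\tag{17}$$

To prove these, use a smooth partition $\sum_k\vartheta(2^mx_2-k)=1$ with $\operatorname{supp}\vartheta\subset[-1,1]$. Only $O(2^m)$ values of $k$ matter. Let $\ell_k$ be the tangent line of $E$ at $2^{-m}k$, and use the coordinates
$$y_1=2^j(x_1-\ell_k(x_2)),\qquad y_2=2^mx_2-k.$$
In the rest of this subsection, derivatives and norms refer to $y$ on the strip $|y_2|\le1$.

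By (13), $2^{2m}(E_i-\ell_k)$ is bounded in $C^{L'}$ for $i\in\{m-1,m\}$. Since $j\le2m$, the functions $\Phi_i=\Psi(y_1-2^j(E_i-\ell_k))$ are bounded in $C^{L'}$ and supported in $|y_1|\lesssim1$. The fundamental theorem of calculus gives
$$\|\Phi_m-\Phi_{m-1}\|_{C^{L'}}\lesssim2^{j-2m}c_{m,k}.$$

Let $b$ be any of $a_m$, $a_{m-1}$ and $2^{2m}(a_m-a_{m-1})$. By (13), both $b$ and $2^{j-m}\partial_1b$ are bounded in $C^{L'}$. Hence, for any $\Phi$ bounded in $C^{L'}$ and supported in $|y_1|\lesssim1$,
$$\vartheta(y_2)\,b\,\partial_1\Phi=\partial_1(\vartheta b\Phi)-\vartheta\Phi\,\partial_1b$$
is a $(j,m)$-atom. Now $U_{j,m}=a_m\partial_1\Phi_m$, and
$$U_{j,m}-U_{j,m-1}=(a_m-a_{m-1})\partial_1\Phi_m+a_{m-1}\partial_1(\Phi_m-\Phi_{m-1}).$$
So the $k$th piece of $U_{j,m}$ is an atom, and the $k$th piece of the difference is $2^{j-2m}(2^{-m}+c_{m,k})$ times an atom.

For $m=j$, the $k$th piece of $R_j$ likewise has bounded support and $C^{L'}$ norm $O(2^{-j})$. It is therefore $2^{-j}$ times an atom with $b_1=0$. Lemma 6 now gives (16) and (17).

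### 4.3 Proof of (11)

For $1\le j\le6J$ put $m_j=\min(j,\lceil(6J+j)/4\rceil)$. Then
$$j/2\le m_j\le3J,\qquad2m_j-j/2\le3J+2.$$
Moreover $m_j=j$ for $j\le2J$, and $4m_j\ge6J+j$ for $j\ge2J$. Define
$$g=V_0+\sum_{1\le j\le3J/2}S_j+\sum_{j=1}^{2J}R_j+\sum_{j=1}^{6J}U_{j,m_j}.$$
Telescope each $U_{j,m_j}$ down to $m=\lceil j/2\rceil$. By (15)–(17), Hölder's inequality and (14),
$$[g]\lesssim n^\delta+\sum_{m\le3J}\epsilon_m^p\sum_{j:\,2m-j/2\le3J+2}2^{\delta(2m-j/2)}\lesssim n^\delta J^{1-p/2}.$$

For the error, (15) shows that $g$ differs by $O(n^{-1})$ in $L^2$ from $V_{2J}+\sum_{2J<j\le6J}U_{j,m_j}$. Compare this with
$$f=aH_{2J}(x_1-E)+\sum_{2J<j\le6J}a\,\psi(2^j(x_1-E))+a\,(H-H_{6J})(x_1-E).$$
The last term has norm $O(n^{-1})$. The first differs from $V_{2J}$ by
$$\lesssim2^{-4J}+\|\phi_{2J}\|_2\|E-E_{2J}\|_2\lesssim n^{-1}.$$
Replacing $a_{m_j}$ by $a$ in $U_{j,m_j}$ costs $O(2^{-2m_j-j/2})=O(n^{-1}2^{-j})$, which is summable.

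It remains to compare $E$ with $E_{m_j}$. For real $y_j,y_j'$,
$$\Big\|\sum_j\big(\psi(2^j(\cdot-y_j))-\psi(2^j(\cdot-y_j'))\big)\Big\|_{L^2(\mathbb R)}^2\lesssim\sum_j2^j|y_j-y_j'|^2.$$
Indeed, the Fourier transform of the sum is $\lesssim\sum_j|y_j-y_j'|\,|2^{-j}\xi\,\hat\psi(2^{-j}\xi)|$. Apply Cauchy–Schwarz, using $\sum_j|2^{-j}\xi\,\hat\psi(2^{-j}\xi)|\lesssim1$, and integrate.

Using this inequality for each $x_2$, the remaining squared error is
$$\lesssim\sum_{2J<j\le6J}2^j\|E-E_{m_j}\|_2^2\le n^{-2}\sum_{2J<j\le6J}2^{4m_j}\|E-E_{m_j}\|_2^2\lesssim n^{-2}.$$
The last step uses (14) and the fact that each value of $m_j$ occurs at most four times. This proves (11). ∎

## 5. The lower bound in Theorem 2

### 5.1 The edge

Let $J$ be large, and put $Q=4^J$ and $n=Q^{14}$. For $1\le m\le J$ put $r_m=4^mQ^{10}$ and $s_m=r_m^4/n^2$. Then
$$s_m\ge Q^2r_m,\qquad s_m^{1/2}\le Q^{-3}r_m,\qquad s_mQ^{-40}\le Q^{-2}r_m^{-2}.\tag{18}$$
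We use the classical complex Riesz product of Salem and Zygmund,
$$\Pi_m(y)=\prod_{l=1}^m\big(1+iJ^{-1/2}\cos2\pi r_ly\big),\qquad|\Pi_m|\le2.$$
The polynomial $\Pi_{m-1}$ has mean $1$, and its frequencies lie in $Q^{10}\mathbb Z\cap[-r_m/3,r_m/3]$.

Let $E^m$ be the trigonometric polynomial of mean zero with
$$(E^m)''=J^{-1/2}\cos(2\pi r_my)\operatorname{Re}\Pi_{m-1},$$
and let $E=\sum_{m=1}^JE^m$. Then $E''=\operatorname{Im}\Pi_J$, so $\|E\|_{C^2}\lesssim1$. The frequencies of $E^m$ have modulus in $[2r_m/3,4r_m/3]$. The reverse Bernstein inequality therefore gives
$$\|E^m\|_\infty\lesssim J^{-1/2}r_m^{-2},\qquad\|E\|_\infty\lesssim Q^{-20}.\tag{19}$$
The Fourier coefficient of $E$ at $r_m$ has modulus $\frac12J^{-1/2}(2\pi r_m)^{-2}$.

Fix $0\le w\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$. Put
$$f=w(x_1)w(x_2)H(x_1-E(x_2)),\qquad f^0=w(x_1)w(x_2)H(x_1).$$
Cutting off $E$ outside $\operatorname{supp}w$ shows that all translates $f_z=f(\cdot-z)$ lie in $\mathcal E_R$ for an absolute $R$. Closing up the edge outside the support shows that they are also cartoons in the usual sense, with uniform bounds.

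Taylor expansion in $x_1$ gives, for $v\in C^1$,
$$\int fv=\int f^0v-\int w(y)E(y)v(0,y)\,dy+O\Big(Q^{-40}\sup_{x_1}\int w(y)|\partial_1v(x_1,y)|\,dy\Big).\tag{20}$$
Also $|\widehat{f^0}(\xi)|\lesssim_k\langle\xi\rangle^{-1}\langle\xi_2\rangle^{-k}$ for every $k$.

For a constant $\Gamma$ to be chosen, let
$$\Lambda_m=\Big\{\lambda:\ \frac{s_\lambda}{s_m}\ \text{and}\ \frac{s_\lambda|e_\lambda\cdot\mathbf e_2|}{r_m}\ \text{both lie in }[\Gamma^{-1},\Gamma]\Big\},\qquad\Lambda^*=\bigcup_{m=1}^J\Lambda_m.$$
We shall prove that
$$\sum_{\lambda\in\Lambda^*}|\langle f_z,u_\lambda\rangle|^2\gtrsim n^{-2}\quad\text{for some }|z|\le\tfrac15,\tag{21}$$
$$|\langle f_z,u_\lambda\rangle|\lesssim J^{-1/2}n^{-3/2}\quad\text{for all }z\text{ and all }\lambda\in\Lambda^*.\tag{22}$$

### 5.2 Proof of (21)

Apply (20) to $v=e^{-2\pi ix\cdot\xi}$, with $s_m\le\xi_1\le2s_m$ and $|\xi_2-r_m|\le\frac12$. We have $|\hat w|\gtrsim1$ on $[-\frac12,\frac12]$, and every frequency of $E$ other than $r_m$ is at distance at least $Q^{10}$ from $r_m$. With (18), this gives $|\hat f(\xi)|\gtrsim J^{-1/2}r_m^{-2}$.

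Define $\hat k_m(\xi)=\chi(\xi_1/s_m)\chi(\xi_2/r_m)$, where $\chi\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,2]$. Then
$$\|k_m\|_1\lesssim1,\qquad\|f*k_m\|_2^2\gtrsim s_mr_m^{-4}/J=n^{-2}/J.$$

A curvelet whose spectrum meets $\operatorname{supp}\hat k_m$ has $s_\mu\asymp s_m$ and $s_\mu|e_\mu\cdot\mathbf e_2|\asymp r_m$, by (18). Fix $\Delta\ge1$, and suppose that $q\Theta\le\Delta$ for such a $\mu$ and some $\lambda$. Then $s_\lambda\asymp_\Delta s_m$, and the directions differ by $O_\Delta(s_m^{-1/2})=o(r_m/s_m)$ as $J\to\infty$. So $\lambda\in\Lambda_m$, provided $\Gamma=\Gamma(\Delta)$ and $J$ are large.

Hence, for such $\mu$ and for $\lambda\notin\Lambda_m$, Theorem 1 gives
$$|\langle\gamma_\mu,u_\lambda\rangle|\lesssim\Delta^{-1/2}(q\Theta X)^{-5/2}.$$
By Lemma 4 and Schur's test, this submatrix has $\ell^2$ operator norm $O(\Delta^{-1/2})$. Fix $\Delta$ so large that this is small compared with the lower frame bound. This also fixes $\Gamma$. Expanding $f_z*k_m$ in curvelets, we obtain
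$$\sum_{\lambda\in\Lambda_m}|\langle f_z*k_m,u_\lambda\rangle|^2\gtrsim\|f*k_m\|_2^2\gtrsim n^{-2}/J\qquad\text{for all }z.$$

Put $\Phi_m(z)=\sum_{\lambda\in\Lambda_m}|\langle f_z,u_\lambda\rangle|^2\lesssim1$. Since $f_z*k_m=\int f_{z+y}k_m(y)\,dy$, Cauchy–Schwarz gives
$$\int\Phi_m(z+y)|k_m(y)|\,dy\gtrsim n^{-2}/J.$$
The region $|y|>\frac1{10}$ contributes $O(Q^{-100})$ and can be dropped. Integrating over $|z|\le\frac1{10}$ gives $\int_{|z|\le1/5}\Phi_m\gtrsim n^{-2}/J$. The sets $\Lambda_m$ have bounded overlap, so summing over $m$ proves (21).

### 5.3 Proof of (22)

Translates of molecules are molecules. So let $v$ be a molecule at $(s,e,x_0)$ with $s\asymp s_m$ and $s|e\cdot\mathbf e_2|\asymp r_m$. Put
$$A=s^{3/4}/r_m,\qquad\epsilon=s^{1/2}/r_m\lesssim Q^{-3}.$$
Since $f$ is real and $Ar_m^{-2}\asymp n^{-3/2}$, it suffices to bound each term on the right of (20) by $O(J^{-1/2}Ar_m^{-2})$.

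*The remainder.* By (3), $N_1>3$ and $L\ge2$. Fourier inversion gives
$$|v(x)|+s^{-1}|\nabla v(x)|\lesssim s^{3/4}\langle s\,e\cdot(x-x_0)\rangle^{-2}.$$
The remainder is therefore $\lesssim Q^{-40}sA\lesssim Q^{-2}Ar_m^{-2}$. We also see that $V(y):=v(0,y)$ satisfies $\|V\|_1\lesssim A$.

*The straight edge.* Use the coordinates $\xi=\zeta e/(e\cdot\mathbf e_2)+\tau\mathbf e_1$, so that $\xi_2=\zeta$ and $d\xi=d\zeta\,d\tau$. Then
$$U:=|P_e\xi|/s^{1/2}\asymp|\tau|/(s\epsilon),\qquad\langle\xi\rangle/s\lesssim|\zeta|/r_m+\epsilon(1+U).$$
Since $M>\frac72$,
$$W_{s,e}(\xi)\lesssim\min(1,\langle\xi\rangle/s)\,(|\zeta|/r_m+\epsilon)^{5/2}(1+U)^{5/2-K}.\tag{23}$$
Since $K>\frac72$, we have $s^{-3/4}\int(1+U)^{5/2-K}d\tau\lesssim A$. Plancherel's theorem and the bound on $\widehat{f^0}$ now give
$$\Big|\int f^0v\Big|\lesssim As^{-1}\epsilon^{5/2}=\epsilon^{1/2}Ar_m^{-2}.$$

*The main term.* We have $\hat V(\zeta)=\int\hat v\,d\tau=e^{-2\pi iy_0\zeta}G(\zeta)$, where $y_0=x_0\cdot e/(e\cdot\mathbf e_2)$. Differentiating $G$ applies $(s\,e\cdot\mathbf e_2)^{-1}\partial_1$ to the generator. So (23) gives
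$$|G(\zeta)|+r_m|G'(\zeta)|\lesssim A(|\zeta|/r_m+\epsilon)^{5/2}.$$

For $l<m$, define $\hat V_l(\zeta)=\chi_0(\zeta/r_l)\hat V(\zeta)$, where $\chi_0\in C_c^\infty$ equals $1$ on $[-2,2]$. Apply the inequality $\|h\|_1^2\lesssim\|\hat h\|_2\|\hat h'\|_2$ to $h=V_l(\cdot+y_0)$. Since $\epsilon\lesssim r_l/r_m$, we get
$$\|V_l\|_1\lesssim A(r_l/r_m)^{5/2}.$$
The function $\widehat{wE^l}$ has $L^1$ norm $O(Q^{-100})$ on $|\zeta|\ge2r_l$. So replacing $V$ by $V_l$ in $\int wE^lV$ costs $O(AQ^{-100})$. By (19),
$$\Big|\int wEV\Big|\lesssim J^{-1/2}A\Big(\sum_{l<m}r_l^{-2}(r_l/r_m)^{5/2}+\sum_{l\ge m}r_l^{-2}\Big)+JAQ^{-100}\lesssim J^{-1/2}Ar_m^{-2}.$$
This proves (22).

### 5.4 Conclusion

By (21) and (22), there are constants $c_1,c_2>0$ with
$$t_N(f_z)^2\ge c_1n^{-2}-c_2Nn^{-3}/J.$$
Given $N\ge2$, take the least sufficiently large $J$ with $N\le c_1nJ/(2c_2)$. Then $nJ\asymp N$ and $J\asymp\log N$. Hence
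$$\sup_{f\in\mathcal E_R}t_N(f)\gtrsim n^{-1}\asymp N^{-1}\log N.\tag{24}$$
Together with (12), this proves the first assertion of Theorem 2. For any dual frame, $\|f-f_N\|_2\lesssim t_N(f)$, which gives the upper bound for the error.

Finally, suppose that the dual frame consists of molecules of the same order. Lemma 4 and (12) give
$$[f_N]\lesssim\sum_{k\le N}c_k^*(f)^p\lesssim N^\delta(\log N)^p.$$
Apply (9) with $g=f_N$ and with $kN$ terms, for an integer $k\ge1$. By (24),
$$k^{-1}N^{-1}\log N\lesssim\sup_{f\in\mathcal E_R}\|f-f_N\|_2+k^{1/2-1/p}N^{-1}\log N,$$
with constants independent of $k$. Since $1/p-1/2>1$, the last term is absorbed for a large fixed $k$. This completes the proof of Theorem 2. ∎
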